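\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Two stacks make positivity undecidable]{Two stacks make positivity
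undecidable in tensor products of free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mehta, Slofstra, and Zhao proved that positivity is coRE-hard to decide in the
tensor square of a free $*$-algebra, and likewise for group algebras of free
groups and of free products of cyclic groups. We give a short elementary proof,
in which the two tensor factors hold the two halves of the tape of a Turing
machine. It needs no combinatorial group theory and no rounding of approximate
representations. The same argument proves their theorem on trace positivity,
now with the least possible number of generators.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mcA$ be a complex $*$-algebra. We call $\alpha=\alpha^*\in\mcA$
\emph{positive} when every $*$-representation of $\mcA$ by bounded operators
sends $\alpha$ to a positive semidefinite operator. If $\mcA$ is obtained by
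extending scalars from a finitely generated rational $*$-algebra $\mcA_\Q$, one
can ask for an algorithm that recognizes the positive elements of $\mcA_\Q$.

For the algebra of noncommutative $*$-polynomials there is such an algorithm.
Helton \cite{Hel02} and McCullough \cite{McC01} showed that its positive
elements are sums of hermitian squares, with a bound on the degrees. The same is
true for free groups and free products of finite groups; see \cite{JKLM26} for
sharp bounds and further references. Mehta, Slofstra, and Zhao \cite{MSZ}
discovered that no algorithm exists once two copies of such an algebra are
tensored together. The purpose of this paper is to give a much simpler proof of
their theorem.

\begin{theorem}\label{thm:bipartite}
Fix one of the following algebras $\mcA_\Q$, and put $\mcA=\mcA_\Q\otimes_\Q\C$:
\begin{enumerate}[(i)]
\item the free $*$-algebra $\Q^*\ang{x_1,\ldots,x_n}$, where $n\geq1$;
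\item the free group algebra $\Q\F_n$, where $n\geq2$;
\item the group algebra $\Q\Z_m^{*n}$, where $m,n\geq2$ and $(m,n)\neq(2,2)$.
\end{enumerate}
From a Turing machine $M$ one can compute a self-adjoint element
$\alpha_M\in\mcA_\Q\otimes_\Q\mcA_\Q$ which is positive in $\mcA\otimes_\C\mcA$
exactly when $M$ does not halt. Thus positivity in $\mcA\otimes_\C\mcA$ is
coRE-hard.
\end{theorem}

This is \cite[Theorem 1.1]{MSZ}, together with the case $n=1$ of (i). That case
uses the fact that $x_1$ and $x_1^*$ are independent variables. Self-adjoint
variables are treated in Remark \ref{rmk:selfadjoint}. As in
\cite[Corollary 1.2]{MSZ}, the theorem rules out an exact Positivstellensatz.

\begin{cor}
For each algebra in Theorem \ref{thm:bipartite}, some positive element of
$\mcA_\Q\otimes_\Q\mcA_\Q$ is not a sum of hermitian squares in
$\mcA\otimes_\C\mcA$.
\end{cor}
\begin{proof}
Tarski's algorithm decides whether an element is a sum of hermitian squares of a
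given degree, since this asks for a positive semidefinite Gram matrix. So the
sums of squares form an RE set, and an RE set cannot be coRE-hard.
\end{proof}

By contrast, for the excluded group $\Z_2^{*2}$, Dritschel, Klep, McCullough,
and Vol\v{c}i\v{c} recently proved that every positive element of the tensor
square is a sum of squares \cite[Corollary 4.2]{DKMV26}.

The second theorem of \cite{MSZ} concerns \emph{trace-positive} elements, those
on which every tracial state is nonnegative. It requires the number of
generators to be sufficiently large, and its authors leave the least such number
undetermined. Our argument applies to the same list of algebras as before.

\begin{theorem}\label{thm:tracial}
Let $\mcA_\Q$ be as in Theorem \ref{thm:bipartite}. From a Turing machine $M$
one can compute a self-adjoint element $\beta_M\in\mcA_\Q$ which is
trace-positive in $\mcA$ exactly when $M$ does not halt. Thus trace positivity
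in $\mcA$ is coRE-hard.
\end{theorem}

The bounds on $n$ cannot be lowered (Example \ref{ex:small}). In both theorems,
when $M$ halts, the failure of positivity is witnessed by a finite-dimensional
representation.

The only earlier proof of Theorem \ref{thm:bipartite} that we know is the one in
\cite{MSZ}, whose framework is carried over to nonlocal games in \cite{FKM25}.
That proof encodes the machine in a group built from amalgams and HNN
extensions, solves the word problem of this group in polynomial time, and
applies the embedding theorem of Birget, Ol'shanskii, Rips, and Sapir
\cite{BORS02}. It then tracks errors through derivations in a finitely presented
algebra. Approximately synchronous states bring in the tensor product, and a
rounding argument deals with operators of arbitrary norm. We keep two ideas from
\cite{MSZ}. The test element is a sum of squared relations minus one further
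square, and the relations force a bounded quantity to double at each step of the
computation.

Two observations replace the rest of that proof. First, the tape of a Turing
machine is a pair of stacks, and these can be stored as words in the two tensor
factors. Each step of the machine is then a left multiple of a \emph{single}
relation, so there are no long derivations to control. Second, if the letters
act by operators $A_a$, then the operators $(1+\sum_bA_bA_b^*)^{-1}A_a$ are
contractions, however large the $A_a$ are. Letting $1+\sum_bA_bA_b^*$ stand for
the empty word clears the denominators from the relations, so nothing needs to
be rounded.

The other ingredients are classical, and we include their proofs. The two-stack
simulation is textbook material \cite{HU79}. The truncated shifts in Proposition
\ref{prop:halting} are the usual linear representation of a finitely supported
series \cite{BR11}. Lemma \ref{lem:one} is an instance of Naimark's dilation
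\cite[Chapter 4]{Pau02}. Lemma \ref{lem:many} is a version of the block matrix
trick used to show that pairs of self-adjoint operators are $*$-wild
\cite{KS80}. We do not use $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY} or
$\mathrm{MIP}^{\mathrm{co}}=\mathrm{coRE}$ \cite{Lin25}, and we do not address
the conjectures in \cite{MSZ} that the two problems are $\Pi^0_2$-complete.

\section{Notation and background}

\subsection{Algebras and states}

Algebras and representations are unital, and representations act on Hilbert
spaces by bounded operators. A contraction is an operator of norm at most $1$.
We write $\F_n$ for the free group of rank $n$, and $\Z_m^{*n}$ for the free
product of $n$ cyclic groups of order $m$. In both cases the standard generators
are $g_1,\ldots,g_n$, and the group algebra has the involution $g^*=g^{-1}$.

As in \cite{MSZ}, states are bounded. This means that left multiplication by any
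element of $\mcA$ is a bounded operator on the GNS space $L^2(\mcA,\tau)$ of the
state $\tau$, whose norm is given by $\norm{x}^2=\tau(x^*x)$. A state is tracial
if $\tau(xy)=\tau(yx)$ for all $x,y\in\mcA$.

\subsection{Computability}

Our Turing machines are deterministic and start on a blank two-way infinite
tape. Each instruction writes a letter and moves the head one cell left or
right, and the machine halts when no instruction applies. A problem is coRE-hard
if the set of non-halting machines is many-one reducible to it.

Let $\Sigma$ and $Q$ be finite sets. Write $\Sigma^*$ for the set of words over
$\Sigma$, $\eps$ for the empty word, and $\Sigma_\eps=\Sigma\cup\{\eps\}$. A
\emph{configuration} is a triple $(u,q,v)\in\Sigma^*\times Q\times\Sigma^*$, and
its \emph{size} is $|u|+|v|$. A \emph{rule} is an expression
\begin{equation}\label{eq:rule}
    r:\ (a,q,b)\Rightarrow(a',q',b'),\qquad
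    a,b,a',b'\in\Sigma_\eps,\quad q,q'\in Q.
\end{equation}
It permits the \emph{steps} $(ua,q,vb)\to(ua',q',vb')$, for all
$u,v\in\Sigma^*$. Throughout the paper, the components of a rule $r$ are named
as in \eqref{eq:rule}.

\begin{lemma}\label{lem:machine}
From a Turing machine $M$ one can compute $\Sigma$, $Q$, an element $q_0\in Q$,
and a finite nonempty set of rules $\mcR$ such that
\begin{enumerate}[(a)]
\item at most one step leaves each configuration;
\item no step decreases the size; and
\item the run $c_0\to c_1\to\cdots$ from $c_0=(\eps,q_0,\eps)$ is finite if and
only if $M$ halts.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ have states $\Omega$, initial state $\omega_0$, tape alphabet $\Gamma$,
and blank $\square$. Put $\Sigma=\Gamma\sqcup\{\#\}$ and
$Q=\{q_0\}\sqcup(\Omega\times\Gamma)$. The first rule is
$(\eps,q_0,\eps)\Rightarrow(\#,(\omega_0,\square),\#)$. If $M$, reading $\gamma$
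in state $\omega$, writes $\gamma'$, enters state $\omega'$, and moves right,
add the rules
\begin{align*}
    (\eps,(\omega,\gamma),b)&\Rightarrow(\gamma',(\omega',b),\eps)
        \quad\text{for }b\in\Gamma,\\
    (\eps,(\omega,\gamma),\#)&\Rightarrow(\gamma',(\omega',\square),\#).
\end{align*}
For a move to the left, add the same rules with the two outer entries of each
triple exchanged. Distinct rules starting from the same $q$ require distinct
last letters in the same stack, which gives (a). Part (b) is clear. For (c),
read $(\#u,(\omega,\gamma),\#v)$ as $M$ in state $\omega$ scanning $\gamma$,
with $u$ to the left of the head, the reverse of $v$ to the right, and blanks
elsewhere. After the first step, the run follows $M$ move for move.
\end{proof}

From now on $\Sigma$, $Q$, $q_0$, and $\mcR$ are the data attached to $M$ by
this lemma.

\section{Approximate and exact solutions}

We attach one equation to each rule. If $M$ runs forever, then every approximate
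solution is small at $q_0$. If $M$ halts, then some exact solution is nonzero at
$q_0$. For any family $(A_a)_{a\in\Sigma}$ of operators, or of elements of a
$*$-algebra, we use the notation
\begin{equation}\label{eq:empty}
    A_\eps:=1+\sum_{a\in\Sigma}A_aA_a^*.
\end{equation}

\begin{proposition}\label{prop:nonhalting}
Suppose $M$ does not halt. Let $(A_a)_{a\in\Sigma}$ and $(B_b)_{b\in\Sigma}$ be
bounded operators on a Hilbert space $\mcH$, such that every $A_a$ commutes with
every $B_b$ and $B_b^*$. Then for all vectors $(\xi_q)_{q\in Q}$ in $\mcH$,
\[
    \norm{\xi_{q_0}}\leq\max_{r\in\mcR}\,
    \norm{2A_aB_b\xi_q-A_{a'}B_{b'}\xi_{q'}}.
\]
\end{proposition}
\begin{proof}
Call the right-hand side $\delta$. Since $A_\eps\geq1$, its inverse is a
contraction. So is $\hat A_a:=A_\eps^{-1}A_a$ for $a\in\Sigma$, because
$A_\eps^{-1}A_aA_a^*A_\eps^{-1}\leq A_\eps^{-1}\leq1$. For a word
$u=a_1\cdots a_j$ put $\hat A_u=\hat A_{a_1}\cdots\hat A_{a_j}$, with
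$\hat A_\eps=1$. Then
\[
    \hat A_{ua}=\hat A_uA_\eps^{-1}A_a
    \qquad\text{for all }u\in\Sigma^*\text{ and }a\in\Sigma_\eps,
\]
including $a=\eps$. Define $\hat B_v$ in the same way, and set
$\eta(u,q,v)=\hat A_u\hat B_v\xi_q$. If $c=(ua,q,vb)\to c'=(ua',q',vb')$ is a
step, then by the commutation hypothesis
\[
    2\eta(c)-\eta(c')=\hat A_u\hat B_vA_\eps^{-1}B_\eps^{-1}
    \bigl(2A_aB_b\xi_q-A_{a'}B_{b'}\xi_{q'}\bigr).
\]
Hence $2\norm{\eta(c)}\leq\norm{\eta(c')}+\delta$. Now let
$\mu=\sup_i\norm{\eta(c_i)}$, taken along the infinite run
$c_0\to c_1\to\cdots$. We have $\mu\leq\max_q\norm{\xi_q}<\infty$ and
$2\mu\leq\mu+\delta$. Therefore
$\norm{\xi_{q_0}}=\norm{\eta(c_0)}\leq\mu\leq\delta$.
\end{proof}

\begin{proposition}\label{prop:halting}
Suppose $M$ halts. Then there are real square matrices $(T_a)_{a\in\Sigma}$ and
$(Z_q)_{q\in Q}$, all contractions, such that $Z_{q_0}\neq0$ and
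\begin{equation}\label{eq:exact}
    2T_aZ_qT_b^*=T_{a'}Z_{q'}T_{b'}^*\qquad\text{for all }r\in\mcR.
\end{equation}
\end{proposition}
\begin{proof}
Let $c_*$ be the last configuration of the run from $c_0$, and let $L$ be an
integer larger than its size. Put $f(c)=2^{-i}$ if the configuration $c$ reaches
$c_*$ in $i\geq0$ steps, and $f(c)=0$ if it never does. No step leaves $c_*$, so
by Lemma \ref{lem:machine}(a), $f$ is well defined and
\begin{equation}\label{eq:double}
    2f(c)=f(c')\qquad\text{for every step }c\to c'.
\end{equation}
Also $f(c_0)>0$. By Lemma \ref{lem:machine}(b), $f$ vanishes on configurations
of size at least $L$.

Index rows and columns by the words of length at most $L$. With
$\kappa=1+|\Sigma|$, define
\[
    (T_a)_{u,w}=\begin{cases}1&w=ua\\0&\text{otherwise}\end{cases}
    \qquad\text{and}\qquad
    (Z_q)_{u,v}=\kappa^{|u|+|v|}f(u,q,v).
\]
For each $a\in\Sigma$, the matrix $T_aT_a^*$ is the projection onto the words of
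length less than $L$. Thus $T_a$ is a contraction, and
$T_\eps Z_q=Z_qT_\eps^*=\kappa Z_q$. It follows that
\[
    (T_aZ_qT_b^*)_{u,v}=\kappa^{|u|+|v|+2}f(ua,q,vb)
    \qquad\text{for all }a,b\in\Sigma_\eps,
\]
where both sides are zero if $|u|=L$ or $|v|=L$. So \eqref{eq:exact} follows
from \eqref{eq:double}, and $(Z_{q_0})_{\eps,\eps}=f(c_0)\neq0$. Multiplying all
the $Z_q$ by one small positive number makes them contractions and preserves
both properties.
\end{proof}

\section{Construction of universal tuples}

To use Proposition \ref{prop:halting}, we need elements of $\mcA_\Q$ that can
take prescribed matrices as values.

\begin{definition}
A tuple $(s_1,\ldots,s_k)$ in $\mcA_\Q$ is \emph{universal} if, for all
contractions $S_1,\ldots,S_k$ on a finite-dimensional Hilbert space $V$, there
is a finite-dimensional representation $\pi$ of $\mcA$ on a space $V\oplus V'$
with $\pi(s_j)=S_j\oplus0$ for all $j$.
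\end{definition}

\begin{lemma}\label{lem:one}
Each algebra in Theorem \ref{thm:bipartite} contains a universal element $s$.
\end{lemma}
\begin{proof}
In the free $*$-algebra take $s=x_1$. Since $\Q\F_n$ maps onto $\Q\Z_3^{*n}$,
and a preimage of a universal element is universal, it remains to treat
$\Q\Z_m^{*n}$. Put $(w,\ell)=(g_2,m)$ if $m\geq3$, and $(w,\ell)=(g_2g_3,3)$ if
$m=2$. We claim that
\[
    s=2pwp,\qquad\text{where }p=\tfrac1m(1+g_1+\cdots+g_1^{m-1}),
\]
is universal. Let $S$ be a contraction on $V$, and let $\zeta$ be a primitive
$\ell$th root of unity. The operators
\[
    E_j=\tfrac1{2\ell}(2+\zeta^{-j}S+\zeta^jS^*),\qquad j\in\Z_\ell,
\]
are positive semidefinite. They satisfy $\sum_jE_j=1$ and, since $\ell\geq3$,
also $\sum_j\zeta^jE_j=S/2$. So $W:v\mapsto(E_j^{1/2}v)_j$ is an isometry
$V\to V^\ell$, and the unitary $U=\diag(\zeta^j)_j$ on $V^\ell$ satisfies
$W^*UW=S/2$.

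Let $\pi(g_1)$ be the identity on $WV$ and a primitive $m$th root of unity on
$(WV)^\perp$, so that $\pi(p)=WW^*$. If $m\geq3$, put $\pi(g_2)=U$. If $m=2$,
put $\pi(g_2)=F$ and $\pi(g_3)=FU$, where $F$ permutes the summands of $V^\ell$
by $j\mapsto-j$. These two unitaries are involutions, because $FUF=U^{-1}$. Send
the remaining generators to $1$. In both cases $\pi(w)=U$, so $\pi(s)=WSW^*$.
This is $S\oplus0$ once $V$ is identified with $WV$.
\end{proof}

\begin{lemma}\label{lem:many}
From a universal element $s$ and an integer $k\geq1$, one can compute a
universal $k$-tuple.
\end{lemma}
\begin{proof}
Put $y=(5k+3)s$. For $0\leq i\leq k+1$ let $e_i=p_i(y+y^*)$, where $p_i$ is the
rational Lagrange polynomial with $p_i(2j)=\delta_{ij}$ for $0\leq j\leq k+1$.
We claim that
\[
    s_j=e_0\,y\,e_j\,y\,e_{k+1}\,y\,e_0,\qquad1\leq j\leq k,
\]
is a universal tuple. Given contractions $S_1,\ldots,S_k$ on $V$, number the
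summands of $V^{k+2}$ by $0,\ldots,k+1$. Let $N$ be the block matrix with
\[
    N_{0,j}=S_j,\qquad N_{j,k+1}=1\qquad(1\leq j\leq k),\qquad N_{k+1,0}=1,
\]
and all other blocks zero. Put $Y=\diag(0,1,\ldots,k+1)+N-N^*$. Then
$\norm{Y}\leq(k+1)+2(2k+1)=5k+3$, so some finite-dimensional representation has
$\pi(y)=Y\oplus0$. Since $Y+Y^*=\diag(0,2,\ldots,2k+2)$, the operator $\pi(e_i)$
acts on $V^{k+2}$ as the projection onto summand $i$. Hence $\pi(s_j)$ acts as
$Y_{0,j}Y_{j,k+1}Y_{k+1,0}=S_j$ on summand $0$, and as zero on its orthogonal
complement.
\end{proof}

\begin{remark}\label{rmk:selfadjoint}
The free algebra on $n\geq2$ self-adjoint variables also has computable
universal tuples. Take $e_i=p_i(2x_1)$ and $s_j=e_0x_2e_jx_2e_{k+1}x_2e_0$, and
send $x_1$ to $\diag(0,\ldots,k+1)$ and $x_2$ to $N+N^*$. The proofs below
therefore apply to this algebra too.
\end{remark}

Given $M$, use Lemmas \ref{lem:one} and \ref{lem:many} to compute a universal
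tuple of length $|\Sigma|+|Q|$. Name its entries $t_a$ for $a\in\Sigma$ and
$z_q$ for $q\in Q$, and define $t_\eps$ by \eqref{eq:empty}. If $M$ halts, then
Proposition \ref{prop:halting} gives matrices $T_a,Z_q$ acting on some $V=\C^d$,
and universality gives a finite-dimensional representation $\pi_M$ of $\mcA$
with
\begin{equation}\label{eq:witness}
    \pi_M(t_a)=T_a\oplus0\ \ (a\in\Sigma),\qquad
    \pi_M(t_\eps)=T_\eps\oplus1,\qquad
    \pi_M(z_q)=Z_q\oplus0.
\end{equation}
The next two sections use this notation and are independent of each other.

\section{Proof of Theorem \ref{thm:tracial}}

Define
\[
    \beta_M=\sum_{r\in\mcR}\theta_r^*\theta_r-z_{q_0}^*z_{q_0},
    \qquad\text{where }\theta_r=2t_az_qt_b^*-t_{a'}z_{q'}t_{b'}^*.
\]
This element is self-adjoint and computable from $M$.

Suppose $M$ does not halt, and let $\tau$ be a tracial state. Since $\tau$ is
tracial, $x\mapsto x^*$ extends to an antiunitary involution $J$ of
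$L^2(\mcA,\tau)$. For $a\in\Sigma_\eps$, let $A_a$ be left multiplication by
$t_a$ and let $B_a=JA_aJ$. Both families satisfy \eqref{eq:empty}. The operators
$B_b$ and $B_b^*$ are right multiplication by $t_b^*$ and $t_b$, so they commute
with every $A_a$. Proposition \ref{prop:nonhalting} with $\xi_q=z_q$ gives
$\tau(z_{q_0}^*z_{q_0})\leq\max_r\tau(\theta_r^*\theta_r)$. Hence
$\tau(\beta_M)\geq0$.

Suppose $M$ halts. By \eqref{eq:exact} and \eqref{eq:witness},
$\pi_M(\theta_r)=0$ for all $r$. Thus
$\tr\pi_M(\beta_M)=-\tr(Z_{q_0}^*Z_{q_0})<0$, and the normalized trace of
$\pi_M$ is a tracial state that is negative on $\beta_M$. \qed

\section{Proof of Theorem \ref{thm:bipartite}}

Define
\[
    \alpha_M=\sum_{r\in\mcR}\rho_r^*\rho_r-z_{q_0}^*z_{q_0}\otimes1,
    \qquad\text{where }\rho_r=2t_az_q\otimes t_b-t_{a'}z_{q'}\otimes t_{b'}.
\]
This element is self-adjoint and computable from $M$.

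Suppose $M$ does not halt. Let $\pi$ be a representation of $\mcA\otimes\mcA$ on
$\mcH$, and let $\xi\in\mcH$. Proposition \ref{prop:nonhalting}, applied to
\[
    A_a=\pi(t_a\otimes1),\qquad B_b=\pi(1\otimes t_b),\qquad
    \xi_q=\pi(z_q\otimes1)\xi,
\]
gives $\norm{\pi(z_{q_0}\otimes1)\xi}\leq\max_r\norm{\pi(\rho_r)\xi}$. Hence
$\ang{\xi,\pi(\alpha_M)\xi}\geq0$, and $\alpha_M$ is positive.

Suppose $M$ halts. Take $\pi=\pi_M\otimes\pi_M$ and
$\xi=\sum_iv_i\otimes v_i\in V\otimes V$, where $(v_i)$ is the standard basis of
$V$. For real matrices $X$ and $Y$,
\[
    (X\otimes Y)\xi=\sum_{i,j}(XY^*)_{i,j}\,v_i\otimes v_j.
\]
So \eqref{eq:exact} and \eqref{eq:witness} give $\pi(\rho_r)\xi=0$ for all $r$.
Therefore $\ang{\xi,\pi(\alpha_M)\xi}=-\tr(Z_{q_0}^*Z_{q_0})<0$, and $\alpha_M$
is not positive. \qed

\begin{remark}
The non-halting halves of both proofs hold for arbitrary elements $t_a$
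($a\in\Sigma$) and $z_q$ of any $*$-algebra. So we may write a universal tuple
for one of the group algebras as $*$-polynomials in the generators, and form
$\alpha_M$ and $\beta_M$ over $\Q^*\ang{x_1,\ldots,x_n}$. If $M$ does not halt,
they are respectively positive and trace-positive over the free $*$-algebra. If
$M$ halts, their images over the group algebra are not. This proves the more
general promise versions \cite[Theorems 5.1 and 6.1]{MSZ}, which also cover
intermediate algebras such as the algebra of contractions.
\end{remark}

We finish by checking that Theorem \ref{thm:tracial} fails with fewer
generators. For Theorem \ref{thm:bipartite}, see
\cite[Section 1 and Example 6.8]{MSZ}.

\begin{example}\label{ex:small}
Let $G$ be $\Z$, $\Z_m$, or $\Z_2^{*2}$. By the Krein--Milman theorem, trace
positivity can be tested on the extreme tracial states of $C^*(G)$. Their GNS
representations generate factors, so central elements act as scalars. If $G$ is
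cyclic, the factor is $\C$. If $G=\Z_2^{*2}$, then $g_1g_2+g_2g_1$ is central,
so the factor is spanned by the images of $1,g_1,g_2,g_1g_2$ and is $\C$ or
$M_2(\C)$. Thus an element of $\Q G$ is trace-positive if and only if it has
nonnegative trace in every two-dimensional unitary representation. Tarski's
algorithm decides this condition.
\end{example}

\begin{thebibliography}{JNVWY20}

\bibitem[BR11]{BR11}
J.~Berstel and C.~Reutenauer, \emph{Noncommutative rational series with
applications}, Cambridge University Press, 2011.

\bibitem[BORS02]{BORS02}
J.-C.~Birget, A.~Yu.~Ol'shanskii, E.~Rips, and M.~V.~Sapir, \emph{Isoperimetric
functions of groups and computational complexity of the word problem}, Ann. of
Math. \textbf{156} (2002), 467--518.

\bibitem[DKMV26]{DKMV26}
M.~Dritschel, I.~Klep, S.~McCullough, and J.~Vol\v{c}i\v{c}, \emph{Addendum to
``Factoring non-negative operator valued trigonometric polynomials in two
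variables''}, arXiv:2608.23073.

\bibitem[FKM+25]{FKM25}
M.~Fanizza, L.~Kroell, A.~Mehta, C.~Paddock, D.~Rochette, W.~Slofstra, and
Y.~Zhao, \emph{The NPA hierarchy does not always attain the commuting operator
value}, arXiv:2510.04943.

\bibitem[Hel02]{Hel02}
J.~W.~Helton, \emph{``Positive'' noncommutative polynomials are sums of
squares}, Ann. of Math. \textbf{156} (2002), 675--694.

\bibitem[HU79]{HU79}
J.~E.~Hopcroft and J.~D.~Ullman, \emph{Introduction to automata theory,
languages, and computation}, Addison-Wesley, 1979.

\bibitem[JKLM26]{JKLM26}
A.~Jindal, I.~Klep, J.~Levenson, and S.~McCullough, \emph{Fej\'er--Riesz
factorization for free products}, arXiv:2611.08554.

\bibitem[JNVWY20]{JNVWY}
Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, and H.~Yuen,
\emph{$\mathrm{MIP}^*=\mathrm{RE}$}, arXiv:2001.04383.

\bibitem[KS80]{KS80}
S.~A.~Kruglyak and Yu.~S.~Samoilenko, \emph{Unitary equivalence of sets of
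self-adjoint operators}, Funct. Anal. Appl. \textbf{14} (1980), 48--50.

\bibitem[Lin25]{Lin25}
J.~Lin, \emph{$\mathrm{MIP}^{\mathrm{co}}=\mathrm{coRE}$}, arXiv:2510.07162.

\bibitem[McC01]{McC01}
S.~McCullough, \emph{Factorization of operator-valued polynomials in several
non-commuting variables}, Linear Algebra Appl. \textbf{326} (2001), 193--203.

\bibitem[MSZ23]{MSZ}
A.~Mehta, W.~Slofstra, and Y.~Zhao, \emph{Positivity is undecidable in tensor
products of free algebras}, arXiv:2312.05617.

\bibitem[Pau02]{Pau02}
V.~Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge
University Press, 2002.

\end{thebibliography}

\end{document}
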